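\documentclass[12pt]{article}

\usepackage[letterpaper, margin=2cm]{geometry}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{enumerate}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ii}{\mathrm i}
\newcommand{\hpsi}{\widehat\psi}

\begin{document}
\title{On the $p^{\text{th}}$ variation of Weierstra\ss-type functions\\ along arbitrary partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
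Schied and Zhang showed that a rough function $f(t)=\sum_m\alpha^m\phi(b^mt)$, with $b$ an integer and $\phi$ periodic and Lipschitz, has linear $q^{\text{th}}$ variation along the $b$-adic partitions, where $q=-\log_{|\alpha|}b$. We extend this theorem to all real $b>1$ and to all $\phi$ satisfying a Dini condition, which is sharp for integer $b$. We then determine all limits that occur along equidistant partitions, and all limits that occur along arbitrary partitions. In particular, outside a degenerate case, the $q^{\text{th}}$ variation along the $c$-adic partitions never exists when $\log_bc$ is irrational. The critical case $|\alpha|=1/b$ behaves in the opposite way. Under a mild condition on $\phi'$, either $f$ has bounded variation, or it has one and the same nonzero linear $\Phi$-variation along all partition sequences whose step sizes have asymptotically equal logarithms.
\end{abstract}

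\section{Introduction}

The roughness of an observed trajectory $f$ is often measured through the power sums
\begin{equation}\label{sums}
\sum\big|f(t_{i+1})-f(t_i)\big|^p
\end{equation}
along finer and finer partitions, as in the work of Gatheral et al.~\cite{GJR} on volatility. The limit of these sums is also the second integrator in the pathwise It\^o formulas of F\"ollmer~\cite{Foellmer} and of Cont and Perkowski~\cite{CP}. For both purposes one needs to know how much the limit depends on the partitions. Cont and Das~\cite{CD} gave conditions under which it does not, for $p=2$. Recently, Cont~\cite{Cont} called a path \emph{$p$-rough} if the sums~\eqref{sums} have a common nonzero limit along all shifted equidistant partitions, and he proved that fractional Brownian motion has this property.

The classical deterministic examples of rough trajectories are the series $f(t)=\sum_{m\ge0}\alpha^m\phi(b^mt)$ with periodic $\phi$. Extending a result of Mishura and Schied~\cite{MS}, Schied and Zhang~\cite[Theorem 2.1]{SZ} proved the following for integer $b$, Lipschitz $\phi$, and $1/b<|\alpha|<1$: either $f$ has bounded variation, or it has nonzero linear $q^{\text{th}}$ variation along the $b$-adic partitions, where $q=-\log_{|\alpha|}b$. H\"older continuous $\phi$ were later treated in~\cite[Appendix A]{SZ2} and by Barczy and Kern~\cite{BK1}. For $|\alpha|=1/b$, the theorem in~\cite{SZ} says that~\eqref{sums} tends to zero for all $p>1$. In this critical case, the right substitute for $x^p$ is $\Phi(x)=x/\sqrt{-\log x}$. This was shown by Han, Schied, and Zhang~\cite{HSZ} for the Weierstra\ss\ and Takagi--van der Waerden functions, and by Barczy and Kern~\cite{BK2} for piecewise $C^1$ functions $\phi$ whose Fourier coefficients vanish at the nonzero multiples of $b$.

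In all these theorems, $b$ is an integer and the partitions are the $b$-adic ones. For related Faber--Schauder series, other partitions are known to give other answers. Cont~\cite{Cont} gives examples in which $p$-roughness fails, and his Section~6.3 discusses that property for fractal series, including the class of~\cite{SZ}. Das and Schied~\cite[Section 2.2]{DS} show that the quadratic variation of a Takagi--Landsberg series with biased random signs does not exist along the triadic partitions, by computing two subsequential limits.

Our goal is to describe the variation of $f$ without tying the partitions to $b$, and without assuming that $b$ is an integer. The main result, Theorem~\ref{main}, has three parts. The first computes all limits along equidistant partitions. The second shows that these limits depend on the mesh for \emph{every} nondegenerate choice of $\phi$, $\alpha$, and $b$. For example, if $b=2$ and $c\ge2$ is an integer, then the $q^{\text{th}}$ variation along the $c$-adic partitions exists if and only if $c$ is a power of $2$. Since the limits can rarely be evaluated, the proof uses a convexity argument for a process with almost periodic increments. The third part characterizes the functions that arise as the $q^{\text{th}}$ variation of $f$ along some sequence of partitions. Our second result, Theorem~\ref{critical}, contains the theorems of~\cite{HSZ,BK2} and shows that in the critical case the limit is the same for a large class of partitions.

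Section~\ref{general} treats the case $|\alpha|>1/b$. Section~\ref{examples} gives two examples and then turns to the critical case. Each section ends with a proposition on the sharpness of its hypotheses.

\section{General results}\label{general}

Let $b>1$ be a real number, and let $\phi:\R\to\R$ be continuous with period $1$ and $\phi(0)=0$. For $0<|\alpha|<1$ we put
\begin{equation}\label{f}
f(t):=\sum_{m=0}^\infty\alpha^m\phi(b^mt),\qquad t\in[0,1].
\end{equation}
In this section we assume that $1/b<|\alpha|<1$ and write
$$H:=-\log_b|\alpha|\in(0,1),\qquad q:=1/H,$$
so that $|\alpha|^qb=1$. We also assume that the modulus of continuity $\rho(h):=\sup_{|x-y|\le h}|\phi(x)-\phi(y)|$ satisfies the Dini condition
\begin{equation}\label{dini}
\sum_{m=1}^\infty b^{mH}\rho(b^{-m})<\infty.
\end{equation}
This holds if $\phi$ is H\"older continuous with an exponent larger than $H$.

For a partition $\Pi=\{0=t_0<\dots<t_N=1\}$ with mesh $|\Pi|$, for $p\ge1$, and for $g\in C[0,1]$, let
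$$V_{p,t}(g,\Pi):=\sum_{t_{i+1}\le t}\big|g(t_{i+1})-g(t_i)\big|^p,\qquad t\in[0,1].$$
All sequences of partitions are assumed to have mesh tending to zero. We say that $A:[0,1]\to\R$ is the \emph{$p^{\text{th}}$ variation of $g$ along $(\Pi_n)$} if $V_{p,t}(g,\Pi_n)\to A(t)$ for all $t$. The equidistant partition with step $h>0$ and offset $x\in\R$ is
$$\T(h,x):=\{0,1\}\cup\big(\{(k+x)h:k\in\Z\}\cap[0,1]\big).$$
For real $c>1$, the \emph{$c$-adic partitions} are $\T(c^{-n},0)$, $n\in\N$.

The limits will be expressed through the two-sided series
$$F(t):=\sum_{m\in\Z}\alpha^m\phi(b^mt),\qquad t\in\R,$$
which converges locally uniformly by~\eqref{dini}. For $s>0$ and $x\in\R$, we define
\begin{equation}\label{K}
K(s,x):=\lim_{N\uparrow\infty}\frac1{Ns}\sum_{k=0}^{N-1}\big|F((k+1+x)s)-F((k+x)s)\big|^q
\end{equation}
and
$$G(s):=\int_0^1K(s,x)\,dx,\qquad \kappa:=\sup_{u<v}\frac{|F(v)-F(u)|^q}{v-u}.$$

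\begin{theorem}\label{main}
If $F\equiv0$, then the $q^{\text{th}}$ variation of $f$ vanishes along every sequence of partitions. For Lipschitz continuous $\phi$, we have $F\equiv0$ if and only if $f$ has bounded variation. If $F\not\equiv0$, then the following hold.
\begin{enumerate}[{\rm(a)}]
\item The limit~\eqref{K} exists in $(0,\infty)$ and is continuous and $1$-periodic in $x$. Suppose that $h_n\to0$, that $x_n\to x\in\R$, and that there are integers $m_n$ such that
\begin{equation}\label{regime}
h_nb^{m_n}\longrightarrow s\in(0,\infty)\qquad\text{and}\qquad \frac{b^{m_n}}s-\frac1{h_n}\longrightarrow\beta\in[-\infty,\infty].
\end{equation}
Then, for all $t\in(0,1]$,
\begin{equation}\label{limit}
\lim_{n\uparrow\infty}V_{q,t}\big(f,\T(h_n,x_n)\big)=\begin{cases}\displaystyle\int_0^tK(s,x+\beta u)\,du&\text{if $|\beta|<\infty$,}\\[3mm]
t\cdot G(s)&\text{if $|\beta|=\infty$.}\end{cases}
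\end{equation}
The corresponding limit of $V_{p,t}$ is $0$ for $p>q$ and $+\infty$ for $p<q$. In particular, $f$ has the linear $q^{\text{th}}$ variation $t\cdot K(1,0)$ along the $b$-adic partitions.

\item The function $G$ is continuous, satisfies $G(bs)=G(s)$, and is not constant on any interval. If $c>1$, $\log_bc$ is irrational, and $t\in(0,1]$, then every point of $[t\min G,\,t\max G]$ is an accumulation point of the sequence $V_{q,t}(f,\T(c^{-n},0))$. Hence $f$ has no $q^{\text{th}}$ variation along the $c$-adic partitions.

\item We have $0<\kappa<\infty$. A function $A$ is the $q^{\text{th}}$ variation of $f$ along some sequence of partitions if and only if
\begin{equation}\label{Acond}
A(0)=0\qquad\text{and}\qquad 0\le A(v)-A(u)\le\kappa(v-u)\quad\text{for }0\le u\le v\le1.
\end{equation}
In this case, the sequence can be chosen to be refining.
\end{enumerate}
\end{theorem}

\begin{remark}
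We add some comments on the scope of the theorem.
\begin{enumerate}[{\rm(i)}]
\item Every sequence of equidistant partitions has a subsequence as in (a), because we can take $x_n\in[0,1)$ and $h_nb^{m_n}\in[1,b)$. Conversely, each triple $(s,x,\beta)$ occurs. Thus~\eqref{limit} is a complete list of the limits along equidistant partitions. By (a) and (b), no function in our class is $q$-rough in the sense of~\cite[Definition 3.1]{Cont}.
\item If $b$ and $k$ are integers, then $F(k+1)-F(k)=\sum_{m\ge1}\alpha^{-m}\big(\phi((k+1)b^{-m})-\phi(kb^{-m})\big)$. Hence $K(1,0)=\E[|Z|^q]$ for the random variable $Z$ of~\cite{SZ}, and we recover~\cite[Theorem 2.1 (c)]{SZ}.
\item For trigonometric $\phi$, the series $F$ is the Weierstra\ss--Mandelbrot function~\cite{BL}. The use of two-sided series and almost periodicity to separate the smooth case from the rough one goes back to Kaplan, Mallet-Paret, and Yorke~\cite{KMY} and Hu and Lau~\cite{HL}.
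\item Part (c) is a deterministic counterpart of a theorem of Davis, Ob{\l}\'oj, and Siorpaes~\cite{DOS} on Brownian motion, where there is no upper bound on the slope. Its proof combines Freedman's construction of partitions with vanishing variation~\cite[pp.~47--48]{Freedman} with a covering argument of the kind used by Taylor~\cite{Taylor}.
\end{enumerate}
\end{remark}

The proof of Theorem~\ref{main} needs three lemmas. The first lets us replace $f$ by $F$, which has the exact scaling property
\begin{equation}\label{scaling}
F(bt)=\alpha^{-1}F(t),\qquad\text{and hence}\qquad |F(bv)-F(bu)|^q=b\,|F(v)-F(u)|^q.
\end{equation}

\begin{lemma}\label{reduction}
We have $\kappa<\infty$, and $\sup_t|V_{q,t}(f,\Pi)-V_{q,t}(F,\Pi)|\to0$ as $|\Pi|\to0$.
\end{lemma}

\begin{proof}
Let $b^{-n-1}<h\le b^{-n}$ with $n\in\Z$, so that $|\alpha|^n\le(bh)^H$. With $g:=F-f$, we have
$$|F(t+h)-F(t)|\le|\alpha|^n\sum_{m\in\Z}|\alpha|^m\rho(b^m),\qquad |g(t+h)-g(t)|\le|\alpha|^n\sum_{m<-n}|\alpha|^m\rho(b^m).$$
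Both series converge by~\eqref{dini}. The first bound gives $V_{q,1}(F,\Pi)\le\kappa<\infty$. The second bound is $o(h^H)$ as $h\downarrow0$, and so $V_{q,1}(g,\Pi)\to0$. As in~\cite[Lemma 2.4]{SZ}, the claim now follows from Minkowski's inequality.
\end{proof}

Next we realize the increments of $F$ as a stochastic process. Define $\iota:\R\to(\R/\Z)^\Z$ by $\iota(t):=(b^mt\bmod1)_{m\in\Z}$. The closure $\Omega$ of $\iota(\R)$ is a compact abelian group, and we let $\PP$ be its Haar probability measure. For $s\in\R$ and $\omega\in\Omega$, put
$$X_s(\omega):=\sum_{m\in\Z}\alpha^m\big(\phi(\omega_m+b^ms)-\phi(\omega_m)\big).$$
By~\eqref{dini}, this is a continuous function of $(s,\omega)$. It satisfies
\begin{equation}\label{cocycle}
X_s(\iota(t))=F(t+s)-F(t)\qquad\text{and}\qquad X_s(\omega+\iota(t))=X_{t+s}(\omega)-X_t(\omega).
\end{equation}
In particular, $X_{t+s}-X_t$ has the same law as $X_s$.

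If $U\subset\Omega$ is open and nonempty, then the sets $U-\iota(t)$, $t\in\R$, cover $\Omega$, because $\iota(\R)$ is dense. By compactness, there are $t_1,\dots,t_r\in\R$ such that
\begin{equation}\label{cover}
\text{for each $\omega\in\Omega$ there is $i\le r$ with $\omega+\iota(t_i)\in U$.}
\end{equation}
Taking $\omega\in\iota(\R)$, we see that $\iota^{-1}(U)$ is \emph{relatively dense}, that is, it meets every interval of some fixed length.

Write $e(y):=\exp(2\pi\ii y)$, and let $\Lambda$ be the countable set of all finite sums $\xi=\sum_mj_mb^m$ with $j_m\in\Z$ and $m\in\Z$. The character $\chi_\xi(\omega):=e(\sum_mj_m\omega_m)$ satisfies $\chi_\xi(\iota(t))=e(\xi t)$. So on $\Omega$ it depends only on $\xi$, and $\E[\chi_\xi]=0$ for $\xi\ne0$. By the Stone--Weierstra\ss\ theorem, these characters span a dense subspace of $C(\Omega)$. We call $s>0$ \emph{resonant} if $\xi s\in\Z$ for some $\xi\in\Lambda\setminus\{0\}$. Only countably many $s$ are resonant. Finally, let $\PP_s$ be the Haar probability measure of the closure of $\iota(s\Z)$, and define
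$$\mathcal A_sY(x):=\int Y(\omega+\iota(sx))\,\PP_s(d\omega),\qquad Y\in C(\Omega),\ x\in\R.$$
This is a continuous and $1$-periodic function of $x$.

\begin{lemma}\label{equi}
Let $Y\in C(\Omega)$ and $s>0$. Then $\int_0^1\mathcal A_sY(x)\,dx=\E[Y]$, and $\mathcal A_sY\equiv\E[Y]$ if $s$ is not resonant. Suppose moreover that $0<h_n\to0$, $N_nh_n\to t$, $x_n\to x$, $s_n\to s$, and $\beta_n:=(s_n/s-1)/h_n\to\beta\in[-\infty,\infty]$. Then
$$\lim_{n\uparrow\infty}h_n\sum_{k=0}^{N_n-1}Y\big(\iota((k+x_n)s_n)\big)=\begin{cases}\int_0^t\mathcal A_sY(x+\beta u)\,du&\text{if $|\beta|<\infty$,}\\ t\cdot\E[Y]&\text{if $|\beta|=\infty$.}\end{cases}$$
\end{lemma}

\begin{proof}
All expressions are linear in $Y$ and bounded by a constant times $\|Y\|_\infty$, and the case of constant $Y$ is clear. We may therefore take $Y=\chi_\xi$ with $\xi\neq0$. Then $\mathcal A_sY(x)$ equals $e(\xi sx)$ if $\xi s\in\Z$ and vanishes otherwise. This proves the first two assertions. The expression under the limit equals
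$$e(\xi x_ns_n)\,h_n\sum_{k=0}^{N_n-1}e(k\xi s_n).$$
If $\xi s\notin\Z$, the geometric sums stay bounded, and the limit is zero. If $j:=\xi s\in\Z$, then $j\ne0$ and $e(k\xi s_n)=e(j\beta_nkh_n)$. For finite $\beta$, we thus have Riemann sums converging to $\int_0^te(j(x+\beta u))\,du$. For infinite $\beta$, the modulus is at most $h_n/|\sin(\pi j\beta_nh_n)|$. This tends to zero, because $\beta_nh_n\to0$ and $|\beta_n|\to\infty$.
\end{proof}

The third lemma is the inequality behind part (b). It concerns the second difference
$$Q(a,u,v):=|a+u+v|^q-|a+u|^q-|a+v|^q+|a|^q.$$
It is essential that $\varepsilon$ does not depend on $z$.

\begin{lemma}\label{convex}
For $0<\delta\le C$ and $r\in\N$, there is $\varepsilon>0$ with the following property. If $z$ and $a_i,u_i,v_i$, $1\le i\le r$, are real numbers such that
$$\delta\le\max_i|u_i|\le C,\qquad \max_i|v_i-u_i|\le\varepsilon,\qquad \max_i|a_i+u_i-z|\le\varepsilon,$$
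then $\sum_{i=1}^rQ(a_i,u_i,v_i)>0$.
\end{lemma}

\begin{proof}
Let $\varepsilon\le\min\{\delta/2,1/4\}$ and $w:=(1+|z|)^{q-2}$. The constants $c_0,c_1,c_2>0$ below depend only on $q$, $\delta$, and $C$. Since $q>1$, the derivative of $|\cdot|^q$ is locally absolutely continuous. Hence, for $(a,u,v)\neq0$,
$$Q(a,u,v)=uv\,W(a,u,v),\qquad W(a,u,v):=q(q-1)\int_0^1\!\!\int_0^1|a+yu+y'v|^{q-2}\,dy\,dy'.$$
The function $W$ is strictly positive and homogeneous of degree $q-2$, and it is lower semicontinuous by Fatou's lemma. Thus $W\ge c_0R^{q-2}$, where $R:=|a|+|u|+|v|$.

Consider first an index with $|u_i|\ge\delta$. Then $u_iv_i\ge\delta^2/2$. Moreover, $\max\{\delta,|z|-\varepsilon\}\le R\le|z|+3C+1$, so that $R/(1+|z|)$ is bounded above and below by positive constants. Therefore $Q(a_i,u_i,v_i)\ge c_1w$.

Now consider any index. If $u_iv_i\ge0$, then $Q(a_i,u_i,v_i)\ge0$. Otherwise $|u_i|+|v_i|=|v_i-u_i|\le\varepsilon$, and all points $a_i+yu_i+y'v_i$ with $y,y'\in[0,1]$ lie within $2\varepsilon\le1/2$ of $z$. In this case, $|Q(a_i,u_i,v_i)|\le c_2\varepsilon w$. Indeed, for $|z|\ge1$ this follows from the formula for $W$, and for $|z|<1$ it follows from the Lipschitz continuity of $|\cdot|^q$ on $[-2,2]$.

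Altogether, the sum is at least $(c_1-rc_2\varepsilon)w$, which is positive for small $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $F\equiv0$, the $q^{\text{th}}$ variation of $f$ vanishes by Lemma~\ref{reduction}. If in addition $\phi$ is Lipschitz, then so is $f=-\sum_{m<0}\alpha^m\phi(b^m\,\cdot)$, because $|\alpha|b>1$. If $F\not\equiv0$, then part (a) with $p=1$ will show that $f$ has unbounded variation. We assume from now on that $F\not\equiv0$.

\medskip
{\bf (a) Equidistant partitions.} By~\eqref{cocycle} and Lemma~\ref{equi} with $h_n=1/n$, $N_n=n$, $s_n=s$, and $x_n=x$, the limit~\eqref{K} exists, and
\begin{equation}\label{KG}
K(s,x)=\frac1s\,\mathcal A_s\big(|X_s|^q\big)(x),\qquad G(s)=\frac1s\,\E\big[|X_s|^q\big].
\end{equation}
So $K(s,\cdot)$ is continuous and $1$-periodic. Suppose that $K(s,x)=0$. Since the support of $\PP_s$ contains $\iota(s\Z)$, we get $X_s(\iota((k+x)s))=0$ for all $k\in\Z$. Thus $F$ equals a constant $a$ on $(\Z+x)s$. By~\eqref{scaling}, it equals $\alpha^na$ on $b^{-n}(\Z+x)s$. Letting $n\uparrow\infty$ and using continuity, we get $F\equiv0$, a contradiction. Hence $K>0$.

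Now assume~\eqref{regime}, and put $s_n:=h_nb^{m_n}$ and $N_n:=\lfloor t/h_n\rfloor$. Up to a bounded number of terms, each at most $\kappa h_n$, the sum $V_{q,t}(F,\T(h_n,x_n))$ equals
$$\sum_{k=0}^{N_n-1}\big|F((k+1+x_n)h_n)-F((k+x_n)h_n)\big|^q=\frac{h_n}{s_n}\sum_{k=0}^{N_n-1}\big|X_{s_n}\big(\iota((k+x_n)s_n)\big)\big|^q,$$
where we used~\eqref{scaling} and~\eqref{cocycle}. We have $X_{s_n}\to X_s$ uniformly on $\Omega$, and $(s_n/s-1)/h_n=b^{m_n}/s-1/h_n\to\beta$. So~\eqref{limit} follows from Lemmas~\ref{reduction} and~\ref{equi}.

Let $\delta_n$ be the largest absolute increment of $f$ along $\T(h_n,x_n)$. Then $V_{p,t}\le\delta_n^{p-q}V_{q,t}$ for $p>q$, and the reverse inequality holds for $p<q$. Since $\delta_n\to0$ and the limit~\eqref{limit} lies in $(0,\infty)$, this settles the cases $p\ne q$.

\medskip
{\bf (b) Dependence on the mesh.} The function $G$ is continuous by~\eqref{KG}, and $G(bs)=G(s)$ by~\eqref{K} and~\eqref{scaling}. Put $M(s):=\E[|X_s|^q]=sG(s)$. We claim that there is an open neighborhood $U_0$ of $0$ in $\Omega$ such that
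\begin{equation}\label{second}
M(T+1)-2M(T)+M(T-1)>0\qquad\text{whenever $T>1$ and $\iota(T)\in U_0$.}
\end{equation}
Since $G(1)>0$, there is $\delta>0$ for which the open set $U:=\{|X_1|>\delta\}$ is nonempty. Choose $t_1,\dots,t_r$ as in~\eqref{cover}, let $C:=\max|X_1|$, and take $\varepsilon$ from Lemma~\ref{convex}. For $T>1$, consider the random variables $z:=X_T$ and
$$u_i:=X_{t_i+1}-X_{t_i},\qquad a_i:=X_{t_i+T}-X_{t_i+1},\qquad v_i:=X_{t_i+T+1}-X_{t_i+T}.$$
By~\eqref{cocycle}, $u_i(\omega)=X_1(\omega+\iota(t_i))$, and so $\delta\le\max_i|u_i|\le C$ everywhere on $\Omega$. Again by~\eqref{cocycle},
$$(v_i-u_i)(\omega)=u_i(\omega+\iota(T))-u_i(\omega),\qquad (a_i+u_i-z)(\omega)=X_{t_i}(\omega+\iota(T))-X_{t_i}(\omega).$$
The finitely many functions $u_i$ and $X_{t_i}$ are uniformly continuous and do not depend on $T$. Hence there is $U_0$ such that, for $\iota(T)\in U_0$, all these differences are bounded by $\varepsilon$ in absolute value. For such $T$, Lemma~\ref{convex} gives $\sum_iQ(a_i,u_i,v_i)>0$ on all of $\Omega$. The variables $a_i+u_i+v_i$, $a_i+u_i$, $a_i+v_i$, and $a_i$ are increments of $X$ over intervals of length $T+1$, $T$, $T$, and $T-1$, respectively. Taking expectations therefore proves~\eqref{second}.

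If $G$ were constant on an interval $I$, then $M$ would be linear on $b^nI$ for every $n$. But $\iota^{-1}(U_0)$ is relatively dense, so for large $n$ the interval $b^nI$ contains some $[T-1,T+1]$ with $T>1$ and $\iota(T)\in U_0$. This contradicts~\eqref{second}.

Now let $\log_bc$ be irrational, and write
\begin{equation}\label{sn}
c^{-n}=s_nb^{-m_n}\qquad\text{with $s_n\in[1,b)$ and $m_n\in\Z$.}
\end{equation}
Then $\log_bs_n$ is the fractional part of $-n\log_bc$, and so it is equidistributed in $[0,1)$. Given a nonresonant $s\in(1,b)$, we can thus find a subsequence along which~\eqref{regime} holds for $h_n=c^{-n}$ and some $\beta$. By Lemma~\ref{equi} and~\eqref{KG}, $K(s,\cdot)\equiv G(s)$. So the limit~\eqref{limit} is $tG(s)$, whatever the value of $\beta$. The nonresonant $s$ are dense and the set of accumulation points is closed, so this set contains $tG([1,b])=[t\min G,t\max G]$.

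\medskip
{\bf (c) Arbitrary partitions.} Clearly $\kappa>0$. By Lemma~\ref{reduction}, $\kappa<\infty$ and we may work with $F$ instead of $f$. The necessity of~\eqref{Acond} follows from
$$0\le V_{q,v}(F,\Pi)-V_{q,u}(F,\Pi)\le\kappa(v-u+|\Pi|).$$
For the converse, we first show that for every interval $I=[u,v]$, each $a\in[0,\kappa|I|]$ can be approximated by sums $\sum|F(t_{i+1})-F(t_i)|^q$ over partitions of $I$. Splitting $I$ at $u+a/\kappa$ reduces this to the two cases $a=0$ and $a=\kappa|I|$.

Let $a=0$. If $F(u)=F(v)$, we take the trivial partition. Otherwise we divide $I$ at the first hitting times of the levels $F(u)+\frac iN(F(v)-F(u))$, $0<i<N$. The resulting sum is $N^{1-q}|F(v)-F(u)|^q$, which tends to zero.

Let $a=\kappa|I|$. Fix $\kappa'\in(0,\kappa)$ and call an interval $[y,y+h]$ \emph{good} if $|F(y+h)-F(y)|^q>\kappa'h$. There is a good interval, of length $s$ say, so the open set $U=\{|X_s|^q>\kappa's\}$ is nonempty. As $\iota^{-1}(U)$ is relatively dense, there is $L>s$ such that every interval of length $L$ contains a good interval of length $s$. By~\eqref{scaling}, multiplication by $b^{\pm1}$ preserves goodness. Hence every interval $J$ contains a good interval of length at least $\theta|J|$, where $\theta:=s/(bL)$. We select such a subinterval of $I$, then one in each of the remaining gaps, and so on. After $k$ rounds, we have finitely many nonoverlapping good intervals of total length at least $(1-(1-\theta)^k)|I|$. Their endpoints define a partition of $I$ whose sum lies between $\kappa'(1-(1-\theta)^k)|I|$ and $\kappa|I|$. Letting $k\uparrow\infty$ and then $\kappa'\uparrow\kappa$ gives the approximation.

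Now let $A$ satisfy~\eqref{Acond}, and put $\Pi_0:=\{0,1\}$. Given $\Pi_{n-1}$, let $\Pi_n':=\Pi_{n-1}\cup\T(1/n,0)$. We obtain $\Pi_n$ by subdividing each interval $[u,v]$ of $\Pi'_n$ so that its sum is within $(v-u)/n$ of $A(v)-A(u)$. Then $|V_{q,t}(F,\Pi_n)-A(t)|\le1/n$ for $t\in\Pi_n'$. By monotonicity, this difference is at most $(1+\kappa)/n$ for all $t\in[0,1]$.
\end{proof}

Although the sums along the $c$-adic partitions oscillate, their averages converge, and the limit does not depend on $c$.

\begin{corollary}\label{cadic}
Suppose that $F\not\equiv0$, and let $c>1$, $t\in(0,1]$, and $V_n:=V_{q,t}(f,\T(c^{-n},0))$.
\begin{enumerate}[{\rm(a)}]
\item If $\log_bc$ is irrational, then $\frac1N\sum_{n=1}^NV_n\to t\int_0^1G(b^y)\,dy$.
\item If $\log_bc$ is irrational and $b,c$ are integers, then $V_n-tG(c^{-n})\to0$.
\item If $b,c$ are integers and $b$ is not a perfect power, then $f$ has a $q^{\text{th}}$ variation along the $c$-adic partitions if and only if $c$ is a power of $b$.
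\end{enumerate}
\end{corollary}

\begin{proof}
With the notation~\eqref{sn}, the sequence $D_n:=V_n-tG(s_n)=V_n-tG(c^{-n})$ is bounded. As seen above, it tends to zero along every subsequence for which $s_n$ converges to a nonresonant number.

(a) Let $\varepsilon>0$. Each nonresonant $s\in(1,b)$ lies in an open interval $I_s$ such that $|D_n|<\varepsilon$ for all but finitely many $n$ with $s_n\in I_s$. These intervals cover all but countably many points of $[1,b)$. By equidistribution, finitely many of them contain $s_n$ for a set of $n$ of density at least $1-\varepsilon$. Hence $\frac1N\sum_{n\le N}|D_n|\to0$. Equidistribution also gives $\frac1N\sum_{n\le N}G(s_n)\to\int_0^1G(b^y)\,dy$.

(b) It remains to consider subsequences along which $s_n$ converges to a resonant $s$. As $b$ is an integer, $s=u/v$ with $u,v\in\N$. The number $b^{m_n}/s-c^n=(vb^{m_n}-uc^n)/u$ vanishes for at most one $n$. By a theorem of P\'olya~\cite{Polya}, the gaps between consecutive positive integers whose prime factors lie in a fixed finite set tend to infinity. So every limit $\beta$ in~\eqref{regime} is infinite, and~\eqref{limit} yields $D_n\to0$.

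(c) Under these assumptions, $\log_bc$ is rational only if $c$ is a power of $b$. Now apply parts (a) and (b) of Theorem~\ref{main}.
\end{proof}

For integer $b$, condition~\eqref{dini} cannot be weakened, even if one considers only the $b$-adic partitions.

\begin{proposition}\label{sharp}
Let $b$ be an integer, and let $\rho_0:[0,\infty)\to[0,\infty)$ be continuous, concave, and nondecreasing, with $\rho_0(0)=0$ and $\sum_{m\ge1}b^{mH}\rho_0(b^{-m})=\infty$. Then there is $\phi$ with modulus of continuity at most $2\pi\rho_0$ for which $V_{q,1}(f,\T(b^{-n},0))\to\infty$.
\end{proposition}

\begin{proof}
Interpolate $\rho_0$ linearly between the points $b^{-k}$, $k\ge0$, and continue it as a constant on $[1,\infty)$. The resulting concave function is at most $\rho_0$. It equals $\sum_{k\ge0}a_k\min\{b^kh,1\}$, where $b^ka_k\ge0$ is the drop of its slope at $b^{-k}$. Since $\sum_{m\ge1}b^{mH}\min\{b^{k-m},1\}=O(b^{kH})$, our assumption implies that $B_j:=\sum_{k\le j}a_kb^{kH}\to\infty$. The function
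$$\phi(t):=\sum_{k=0}^\infty(\operatorname{sgn}\alpha)^ka_k\sin(2\pi b^kt)$$
has the required modulus of continuity, and $f(t)=\sum_{j\ge0}\alpha^jB_j\sin(2\pi b^jt)$. For $n\ge2$, the only number $\pm b^j$ that is congruent to $b^{n-2}$ modulo $b^n$ is $b^{n-2}$ itself. Therefore
$$\bigg|b^{-n}\sum_{k=0}^{b^n-1}\big(f((k+1)b^{-n})-f(kb^{-n})\big)e(-kb^{-2})\bigg|=|\alpha|^{n-2}B_{n-2}\sin(\pi b^{-2}).$$
Jensen's inequality now gives $V_{q,1}(f,\T(b^{-n},0))\ge b^2\big(B_{n-2}\sin(\pi b^{-2})\big)^q$.
\end{proof}

\section{Examples and critical $\Phi$-variation}\label{examples}

For $q=2$, the limits in Theorem~\ref{main} can often be computed by orthogonality.

\begin{example}
Let $\phi(t)=\sin(2\pi t)$ and let $b>1$ be real. The summands of $X_s$ are orthogonal, so $\E[X_s^2]=2\sum_{m\in\Z}\alpha^{2m}\sin^2(\pi b^ms)>0$ for $s>0$. Thus $F\not\equiv0$ whenever $1/b<|\alpha|<1$. For $|\alpha|=b^{-1/2}$ we obtain
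$$G(s)=2\sum_{m\in\Z}\frac{\sin^2(\pi b^ms)}{b^ms},\qquad\int_0^1G(b^y)\,dy=\frac2{\log b}\int_0^\infty\frac{\sin^2(\pi u)}{u^2}\,du=\frac{\pi^2}{\log b}.$$
\end{example}

\begin{example}
The limit~\eqref{limit} can be nonlinear in $t$. Take the tent map $\phi(t)=\min_{z\in\Z}|t-z|$ with $b=2$ and $\alpha=2^{-1/2}$. Along the dyadic partitions, the quadratic variation is $t$ (see~\cite{MS,SZ}), so $K(1,0)=K(1,1)=1$. The function $y\mapsto F(y+1)-F(y)$ is affine between consecutive integers, and hence $K(1,\cdot)$ is a quadratic polynomial on $[0,1]$. The nonzero frequencies of $\phi$ are odd, so the summands of $X_1$ are orthogonal. Since $\int_0^1(\phi(y+h)-\phi(y))^2\,dy=h^2-\frac43h^3$ for $0\le h\le1/2$, we get
$$G(1)=\sum_{m=1}^\infty\Big(2^{-m}-\frac43\,4^{-m}\Big)=\frac59,\qquad\text{and so}\qquad K(1,x)=1-\frac83x(1-x),\quad x\in[0,1].$$
The value $5/9$ agrees with the extreme case of a formula for biased signs in~\cite[Section 2.2]{DS}. The partitions of $[0,1]$ into $2^n-1$ equal intervals have $s=1$, $x=0$, and $\beta=1$. Along them, $f$ has the quadratic variation
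$$t-\frac43t^2+\frac89t^3.$$
The subsequence with $n=1,2,4,8,\dots$ is even refining.
\end{example}

If $|\alpha|<1/b$ and $\phi$ is Lipschitz, then so is $f$, for every real $b>1$. This leaves the critical case. For the rest of the paper, we drop~\eqref{dini} and let
$$\alpha=\tau/b\qquad\text{with $\tau\in\{-1,+1\}$ and real $b>1$.}$$
We assume that $\phi$ is absolutely continuous with $\psi:=\phi'\in L^2[0,1]$. We write $\hpsi(j)$ for the Fourier coefficients of $\psi$, so that $\hpsi(0)=0$, and we set $\hpsi(\xi):=0$ for $\xi\in\R\setminus\Z$. For $m\ge0$, let $J_m:=b^m\Z\setminus\{0\}$ if $b$ is an integer, and $J_m:=\{j\in\Z:|j|\ge b^m\}$ otherwise. Our hypothesis is
\begin{equation}\label{gordin}
\sum_{m=1}^\infty\Big(\sum_{j\in J_m}|\hpsi(j)|^2\Big)^{1/2}<\infty.
\end{equation}
It holds for every $b$ if $\phi'$ is piecewise H\"older continuous or of bounded variation, since the terms then decay geometrically. For integer $b$ it is Gordin's condition~\cite{Gordin}, and under the hypotheses of~\cite{BK2} all its terms are zero. If $j\neq0$ and $jb^m$ are integers and $m\ge0$, then $jb^m\in J_m$. By the Cauchy--Schwarz inequality and the symmetry between $m$ and $-m$, the series
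\begin{equation}\label{sigma}
\sigma^2:=\sum_{m\in\Z}\sum_{j\in\Z}\tau^m\,\hpsi(jb^m)\overline{\hpsi(j)}
\end{equation}
therefore converges absolutely. Writing each $j\ne0$ as $\xi b^i$ with $1\le|\xi|<b$, we find that
\begin{equation}\label{Theta}
\sigma^2=\sum_{1\le|\xi|<b}|\Theta(\xi)|^2\ge0,\qquad\text{where}\quad\Theta(\xi):=\sum_{m\in\Z}\tau^m\hpsi(\xi b^m).
\end{equation}
Here only countably many $\xi$ contribute. We take $\sigma\ge0$ and define $\Phi(0):=0$ and $\Phi(x):=x/\sqrt{-\log x}$ for $0<x<1$.

\begin{theorem}\label{critical}
Suppose that~\eqref{gordin} holds. Let $(\Pi_k)$ be a sequence of partitions whose smallest step sizes $\delta_k$ satisfy
\begin{equation}\label{logbal}
\frac{\log\delta_k}{\log|\Pi_k|}\longrightarrow1.
\end{equation}
Then, for all $t\in[0,1]$,
\begin{equation}\label{Philimit}
\lim_{k\uparrow\infty}\sum_{t_i\in\Pi_k,\ t_{i+1}\le t}\Phi\big(|f(t_{i+1})-f(t_i)|\big)=t\cdot\sigma\sqrt{\frac2{\pi\log b}}.
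\end{equation}
Moreover, $\sigma=0$ if and only if $f$ has bounded variation.
\end{theorem}

For the tent map, $\tau=1$, and integer $b$, formula~\eqref{sigma} gives $\sigma^2=1$ if $b$ is even and $\sigma^2=(b+1)/(b-1)$ if $b$ is odd. These are the constants found in~\cite{HSZ} for the $b$-adic partitions.

The proof rests on two lemmas about the sums
$$S_Ig(x):=\sum_{m\in I}\tau^mg(b^mx),\qquad S_ng:=S_{\{0,\dots,n-1\}}g,$$
where $I\subset\{0,1,\dots\}$ is finite. For $\tau=1$ these are Riesz--Raikov sums. Their central limit theorem is known, as is the form of the limiting variance; see Fukuyama~\cite{Fukuyama}, and de Lima and Smania~\cite{dLS} for a related theorem on difference quotients. We include a proof that covers both signs and condition~\eqref{gordin}, using the product method of Salem and Zygmund~\cite{SalemZygmund}.

Let $\|\cdot\|$ be the norm of $L^2[0,1]$. For a $1$-periodic $g\in L^2[0,1]$ with mean zero, let $g_k$ be the part of its Fourier series with frequencies in $J_k\setminus J_{k+1}$, and put $\|g\|_*:=\sum_{k\ge0}\|g_k\|$. By~\eqref{gordin}, $\|\psi\|_*<\infty$. By dominated convergence, the partial sums of the Fourier series of $\psi$ converge to $\psi$ in this norm, and their constants~\eqref{sigma} converge to $\sigma^2$.

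\begin{lemma}\label{L2}
There is a constant $C$, depending only on $b$, such that $\|S_Ig\|\le C\sqrt{|I|}\,\|g\|_*$.
\end{lemma}

\begin{proof}
By the triangle inequality, we may assume that $g=g_k$. If $b$ is an integer, the functions $g(b^m\,\cdot)$ have norm $\|g\|$ and disjoint sets of frequencies, and the claim follows.

Otherwise, $g$ is a trigonometric polynomial whose frequencies have modulus in $[b^k,b^{k+1})$. The weight $w(x):=3(\sin(\pi x/2)/(\pi x/2))^2$ is at least $1$ on $[0,1]$, and its Fourier transform is supported in $[-1/2,1/2]$. So $e(\xi\,\cdot)$ and $e(\xi'\,\cdot)$ are orthogonal in $L^2(\R,w\,dx)$ if $|\xi-\xi'|\ge1$. Choose $d\in\N$ with $b^d\ge b+1$. In $L^2(\R,w\,dx)$, each $g(b^m\,\cdot)$ then has squared norm $\|g\|^2\int w$, and it is orthogonal to $g(b^{m'}\,\cdot)$ if $|m-m'|\ge d$. Splitting $I$ into residue classes modulo $d$ gives the claim with $C^2=d\int w$.
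\end{proof}

\begin{lemma}\label{CLT}
Let $t\in(0,1]$. Under the uniform distribution on $[0,t]$, the law of $n^{-1/2}S_n\psi$ converges weakly to $N(0,\sigma^2)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L2} and the remarks before it, we may assume that $\psi$ is a trigonometric polynomial of degree at most $D$, where $D\ge1$. Fix an even $d$ with $b^d\ge3D$. For even $\ell\ge2$, put $B:=b^{\ell+d}\ge3$ and $Y:=S_\ell\psi$. The frequencies of $Y$ have modulus in $[1,B/3]$. The constant term of $Y^2$ is
$$v_\ell:=\sum_{|m|<\ell}(\ell-|m|)\,\tau^m\sum_{j\in\Z}\hpsi(jb^m)\overline{\hpsi(j)},$$
so $v_\ell/(\ell+d)\to\sigma^2$ as $\ell\uparrow\infty$. With $k:=\lfloor n/(\ell+d)\rfloor$, the sum $\sum_{j<k}Y(B^j\,\cdot)$ arises from $S_n\psi$ by omitting at most $nd/\ell+\ell+d$ terms. By Lemma~\ref{L2}, it thus suffices to show for fixed $\ell$ that the law of $k^{-1/2}\sum_{j<k}Y(B^j\,\cdot)$ converges to $N(0,v_\ell)$.

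Fix $\lambda\in\R$ and let $y_j(x):=\lambda k^{-1/2}Y(B^jx)$. Uniformly in $x$,
$$\exp\Big(\ii\sum_{j<k}y_j\Big)=P_k\cdot\exp\Big(-\frac12\sum_{j<k}y_j^2+O(k^{-1/2})\Big),\qquad P_k:=\prod_{j<k}(1+\ii y_j),$$
and $|P_k|^2\le\exp(\sum_jy_j^2)$ is bounded. We use the estimate $|\int_0^te(\xi x)\,dx|\le1/(\pi|\xi|)$ twice. First, it shows that $k^{-1}\sum_{j<k}e(\xi B^j\,\cdot)\to0$ in $L^2[0,t]$ for each $\xi\ne0$. Hence $\sum_jy_j^2\to\lambda^2v_\ell$ in $L^2[0,t]$.

Second, expand $P_k-1$ into exponentials. The terms whose largest index is $j$ have frequencies of modulus at least $B^j-\frac B3\sum_{i<j}B^i\ge B^j/2$. The moduli of their coefficients add up to at most $a_k(1+a_k)^j$, where $a_k=O(k^{-1/2})$. So
$$\Big|\int_0^t(P_k-1)\,dx\Big|\le\sum_{j<k}a_k(1+a_k)^jB^{-j}\longrightarrow0.$$
It follows that $\frac1t\int_0^t\exp(\ii\sum_jy_j)\,dx\to\exp(-\lambda^2v_\ell/2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{critical}]
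{\bf Convergence.} Let $t>0$. Define integers $n\le N$, depending on $k$, by $b^{-n-1}<|\Pi_k|\le b^{-n}$ and $b^{-N}\le\delta_k<b^{1-N}$. Then $n\to\infty$, and $N/n\to1$ by~\eqref{logbal}. Let $h(x)$ be the length of the interval of $\Pi_k$ that contains $x$, and let $D(x)$ be the difference quotient of $f$ over this interval. Let $E$ be the orthogonal projection in $L^2[0,1]$ that averages over the intervals of $\Pi_k$.

The sum of the first $N$ terms of~\eqref{f} has derivative $S_N\psi$, and the remainder is $O(b^{-N})$. Hence $D=ES_N\psi+O(1)$ uniformly. Let $P$ be a partial sum of the Fourier series of $\psi$. Then $S_nP$ has Lipschitz constant $O(b^n)$, so $ES_nP-S_nP$ is bounded uniformly in $k$. By Lemma~\ref{L2},
\begin{align*}
\|D-S_n\psi\|&\le\|S_N\psi-S_n\psi\|+\|S_n(\psi-P)\|+O(1)\\
&\le C\sqrt{N-n}\,\|\psi\|_*+C\sqrt n\,\|\psi-P\|_*+O(1),
\end{align*}
where the $O(1)$ term depends on $P$. As $\|\psi-P\|_*$ can be made arbitrarily small, $\|D-S_n\psi\|=o(\sqrt n)$. Therefore $Z_k:=|D|/\sqrt n$ is bounded in $L^2[0,1]$, and Lemma~\ref{CLT} and uniform integrability yield
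\begin{equation}\label{mean}
\int_0^tZ_k(x)\,dx\longrightarrow t\,\sigma\sqrt{2/\pi}.
\end{equation}

The sum in~\eqref{Philimit} equals $\int_0^{t'}Z_kR_k\,dx$, where $t':=\max(\Pi_k\cap[0,t])$ and
$$R_k:=\sqrt{\frac{n}{-\log(h|D|)}},$$
with $R_k:=0$ where $D=0$. Since $h|D|\le\sqrt h\,\|D\|=O(\sqrt{nb^{-n}})$, the functions $R_k$ are uniformly bounded for large $k$. For fixed $L>1$, we have $R_k\to(\log b)^{-1/2}$ uniformly on $\{1/L\le Z_k\le L\}$, because $b^{-N}\le h\le b^{-n}$. The integral of $Z_k$ over the complement of this set is at most $(1+\|Z_k\|^2)/L$, and its integral over $[t',t]$ tends to zero. So~\eqref{Philimit} follows from~\eqref{mean}.

\medskip
{\bf The case $\sigma=0$.} If $f$ has bounded variation, then the limit in~\eqref{Philimit} is zero, since $\Phi(x)=o(x)$. Hence $\sigma=0$.

Conversely, let $\sigma=0$. By~\eqref{Theta} and the identity $\Theta(b\xi)=\tau\Theta(\xi)$, we have $\Theta(\xi)=0$ for all $\xi\ne0$. If $b^r$ is irrational for all $r\ge1$, then $\hpsi(j)=\Theta(j)=0$ for all integers $j\neq0$, and so $f=0$. Otherwise, let $r\ge1$ be minimal with $b^r\in\Q$, so that $b^m$ is rational exactly when $r$ divides $m$. For $\xi\in\Q\setminus\{0\}$, put
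$$\eta(\xi):=\sum_{i\le0}\tau^{ri}\hpsi(\xi b^{ri})=-\sum_{i\ge1}\tau^{ri}\hpsi(\xi b^{ri}).$$
The two expressions agree because $\Theta(\xi)=0$. Looking at the exponent of each prime, we see that $\{i\in\Z:\xi b^{ri}\in\Z\}$ consists of consecutive integers. If $\xi\notin\Z$, this set does not contain $0$, so it lies on one side of $0$, and $\eta(\xi)=0$. On the integers, $\eta$ is square summable, by its second expression and~\eqref{gordin}. Thus the absolutely convergent series
$$g(x):=\sum_{j\in\Z\setminus\{0\}}\eta(j)\frac{e(jx)-1}{2\pi\ii j}$$
defines a periodic and absolutely continuous function. The first expression for $\eta$ gives $\hpsi(\xi)=\eta(\xi)-\tau^r\eta(\xi b^{-r})$. Multiplying by $(e(\xi x)-1)/(2\pi\ii\xi)$ and summing over $\xi\in\Q\setminus\{0\}$, we obtain $\phi(x)=g(x)-\alpha^rg(b^rx)$. So the series~\eqref{f} telescopes to $f(t)=\sum_{m=0}^{r-1}\alpha^mg(b^mt)$, which has bounded variation.
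\end{proof}

We finish by showing that neither~\eqref{gordin} nor~\eqref{logbal} can be omitted. In particular, Theorem~\ref{critical} does not extend to all Lipschitz functions $\phi$.

\begin{proposition}
\begin{enumerate}[{\rm(a)}]
\item For each integer $b\ge2$ and each $\tau$, there is $\phi\in C^1$ for which the sums in~\eqref{Philimit}, with $t=1$, are unbounded along the $b$-adic partitions.
\item Let $\phi$ be the tent map, $b=2$, and $\tau=1$. For each $\varepsilon>0$, there is a sequence of partitions for which the ratio in~\eqref{logbal} is at most $1+\varepsilon$ and~\eqref{Philimit} fails.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Consider the continuous seminorms $p_n(\phi):=n^{-1/2}V_{1,1}(f,\T(b^{-n},0))$ on the Banach space of $1$-periodic $C^1$ functions vanishing at $0$. Discarding the increments smaller than $b^{-n}$, we see that the $n^{\text{th}}$ sum in~\eqref{Philimit} is at least $(p_n(\phi)-1)/\sqrt{\log b}$. Suppose that these sums are bounded for every $\phi$. Then the uniform boundedness principle and~\eqref{mean} give a constant $C$ such that $\sigma\le C\|\psi\|_\infty$ for all real trigonometric polynomials $\psi$ with mean zero. Now take
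$$\psi(x):=\operatorname{Im}\prod_{m=0}^{k-1}\Big(1+\frac{\ii}{\sqrt k}\cos(2\pi b^{2m}x)\Big),$$
which satisfies $\|\psi\|_\infty\le(1+1/k)^{k/2}\le2$. Since $b^2\ge4$, the frequencies $\sum_m\epsilon_mb^{2m}$ with $\epsilon_m\in\{-1,0,1\}$ are distinct, and the only powers of $b$ among them are the numbers $b^{2m}$. Hence $\psi$ has mean zero, and~\eqref{Theta} gives $\sigma\ge\Theta(1)=\sqrt k/2$. For large $k$ this is a contradiction.

(b) Here $(S_n\psi)$ is a simple random walk under Lebesgue measure, and $S_n\psi$ is the difference quotient of $f$ on the dyadic intervals of length $2^{-n}$. Fix $0<a<\sqrt{2\varepsilon/(\pi(1+\varepsilon))}$. Starting from $\T(2^{-n},0)$, divide each interval on which $|S_n\psi|\le a\sqrt n$ into intervals of length $2^{-\lfloor(1+\varepsilon)n\rfloor}$. We apply the argument following~\eqref{mean} to the two kinds of intervals separately. By the central limit theorem, the sums in~\eqref{Philimit} with $t=1$ converge to
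$$\frac1{\sqrt{\log2}}\bigg(\E\big[|W_1|;\,|W_1|>a\big]+\E\Big[\frac{|W_{1+\varepsilon}|}{\sqrt{1+\varepsilon}};\,|W_1|\le a\Big]\bigg),$$
where $W$ is a standard Brownian motion. Since $\E\big[|W_{1+\varepsilon}|\,\big|\,W_1\big]\ge\sqrt{2\varepsilon/\pi}>a\sqrt{1+\varepsilon}$, this limit is strictly larger than $\E[|W_1|]/\sqrt{\log2}$, which is the right-hand side of~\eqref{Philimit}.
\end{proof}

\end{document}
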